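# Simple complete Boolean algebras at singular cardinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is consistent, relative to large cardinals, that every singular strong limit cardinal $\kappa$, of whatever cofinality, admits a simple complete Boolean algebra that adds a subset of $\kappa$, adds no bounded subset of $\kappa$, and satisfies the $\kappa^+$-chain condition. No other singular cardinal can admit such an algebra.

## 1. Introduction

An atomless complete Boolean algebra $B$ is called *simple* when its only atomless complete subalgebra is $B$ itself. By a theorem of McAloon [14], this happens exactly when $B$ is rigid and its generic extensions are minimal. Let us call $B$ *$\kappa$-simple* if it is simple and adds a new subset of $\kappa$ but no new bounded subset of $\kappa$. Each nonzero part $B{\restriction}b$ of such an algebra has $\kappa$ complete generators and no fewer.

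Jech and Shelah constructed a $\kappa$-simple algebra in ZFC, first for $\kappa=\omega$ [9] and then for every regular uncountable $\kappa$ [10]. Their perfect trees depend on the regularity of $\kappa$.

Minimal extensions have also been obtained by Prikry-type forcing. Koepke, Räsch and Schlicht [12] singularize a measurable cardinal minimally, and Yang [17] works at a limit of measurable cardinals. Recently Gitik and Golshani [8] obtained, from one measurable cardinal, a minimal extension that adds a subset of $\aleph_\omega$ and no bounded subset. Each of these results concerns minimality at a single cardinal, whose cofinality in the extension is $\omega$. We know of no earlier minimal extension of this kind at a singular cardinal of uncountable cofinality.

Here we obtain simple algebras at all singular strong limit cardinals at once.

**Main Theorem.** *If it is consistent that there is a supercompact cardinal with a measurable cardinal above it, then ZFC is consistent with the following two statements.*

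(I) *For every singular strong limit cardinal $\kappa$ there is a $\kappa$-simple algebra that satisfies the $\kappa^+$-chain condition, and so preserves all cardinals and cofinalities.*

(II) *For every infinite cardinal $\kappa$ the following are equivalent:*

* (a) *there is a $\kappa$-simple algebra;*
* (b) *some forcing adds a subset of $\kappa$ without adding bounded subsets;*
* (c) *$\kappa$ is regular or strong limit.*

Thus the conclusion of the Main Theorem of [10] can hold at every cardinal where there is any forcing as in (b). Proposition 2.1 shows that "strong limit" cannot be dropped from (I) in any model, and that even one singular instance needs large cardinals. We do not claim that our large cardinal hypothesis is optimal. We also do not know whether, without the chain condition, there can be a $\kappa$-simple algebra for every infinite $\kappa$, or even for $\kappa=\aleph_{\omega_1}$.

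Our algebras have the form $\mathcal P(\lambda)/I$. The idea of recovering a generic ultrafilter from an arbitrary new set comes from Foreman, Magidor and Shelah [5], who used Martin's Axiom at $\omega_1$. Cody and Eskew [1] extended it to subsets of a regular cardinal, and Eskew [4] obtained rigid ideals at successors of singular cardinals by a different method. In place of Martin's Axiom at a singular cardinal we use the reflection supplied by Radin forcing [15] with interleaved collapses, as in [6] and [2]. Section 4 follows the standard theory of that forcing (see also [7]), with proofs included because our version differs from the published ones. The main new argument is in Section 5.

## 2. Forcing with a saturated ideal

We begin with the restrictions imposed by ZFC. They follow from familiar arguments.

**Proposition 2.1.** *Let $\kappa$ be singular, and let $P$ add a subset of $\kappa$ without adding bounded subsets. Then:*

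(a) *$2^\nu<2^{<\kappa}$ for all $\nu<\kappa$;*

(b) *if $P$ is $\kappa^+$-cc, then $\kappa$ is a strong limit cardinal;*

(c) *there is an inner model with a measurable cardinal.*

*Proof.* Let $\langle\kappa_i:i<\theta\rangle$ be cofinal in $\kappa$, where $\theta=\operatorname{cf}\kappa$, and let $X\subseteq\kappa$ be new. The sequence $\langle X\cap\kappa_i:i<\theta\rangle$ is new and its terms are in $V$. No set $R\in V$ of size at most $2^\nu$, with $\nu<\kappa$, contains all the terms, for otherwise the sequence would be coded by a subset of $\theta\times\nu$.

Taking for $R$ the set of all bounded subsets of $\kappa$ gives (a). Under the $\kappa^+$-cc there are at most $\kappa$ possible values for the terms, which gives (b).

If (c) fails, the Dodd–Jensen covering theorem [3] says that every uncountable set of ordinals in the extension is contained in a set of the same size from the core model, hence from $V$. This yields such an $R$ of size less than $\kappa$. ∎

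Next we give a condition under which a quotient algebra is simple. The members of an ideal $I$ are called *null*.

**Definition 2.2.** Let $I$ be an ideal on $\lambda$ and let $S=\langle S_\xi:\xi<\lambda\rangle$ be a sequence of subsets of $\kappa$.

(a) $S$ is *diffuse* if $\{\xi:S_\xi=s\}$ is null for every $s$.

(b) $\mathfrak F(S)$ is the least family of subsets of $\lambda$ that contains the sets $\{\xi:\gamma\in S_\xi\}$, $\gamma<\kappa$, and is closed under complements and unions of $\kappa$ sets.

**Theorem 2.3.** *Let $\kappa$ be a singular strong limit cardinal and let $\kappa^+<\lambda\le2^\kappa$. Let $I$ be a proper, $\lambda$-complete, $\kappa^+$-saturated ideal on $\lambda$ containing the singletons. Assume that for every diffuse sequence $S$ of subsets of $\kappa$ of size at most $\operatorname{cf}\kappa$, every subset of $\lambda$ is equal modulo $I$ to a member of $\mathfrak F(S)$. Then $B=\mathcal P(\lambda)/I$ is $\kappa$-simple.*

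*Proof.* The quotient map preserves unions of fewer than $\lambda$ sets. As $B$ is $\kappa^+$-cc, it is complete. By the *cells* of a family of subsets of $\lambda$ we mean the classes of points that the family does not separate.

Given a name for a subset of $\nu<\kappa$, choose sets representing its $\nu$ Boolean values. They have at most $2^\nu<\lambda$ cells, and the non-null cells form a maximal antichain deciding the name. So no bounded subsets are added. If $y_\xi\subseteq\kappa$ $(\xi<\lambda)$ are distinct, the name given by $\|\gamma\in\dot X\|=[\{\xi:\gamma\in y_\xi\}]$ is forced to be new. In particular $B$ is atomless.

Let $A$ be an atomless complete subalgebra, and put $\mathcal A=\{Z\subseteq\lambda:[Z]\in A\}$. We claim that some subfamily of $\mathcal A$ of size at most $\kappa$ has only null cells.

Suppose not. Build increasing subfamilies $\mathcal A_\alpha$ $(\alpha<\kappa^+)$ of size at most $\kappa$, taking unions at limits. There are at most $\kappa$ non-null cells of $\mathcal A_\alpha$, and they belong to $\mathcal A$. For each of them put into $\mathcal A_{\alpha+1}$ a set that splits it into two non-null parts.

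Let $R_\alpha$ be the union of the non-null cells of $\mathcal A_\alpha$. These sets are non-null and decreasing, so they are eventually constant modulo $I$. Since $\kappa^+<\lambda$, some $\xi$ lies in all of them. The cells containing $\xi$ form a strictly decreasing $\kappa^+$-sequence in $B$, contradicting the chain condition.

Let $\{Z_\gamma:\gamma<\kappa\}\subseteq\mathcal A$ have null cells, and let $F(\xi)=\{\gamma:\xi\in Z_\gamma\}$. Fix a cofinal sequence $\langle\kappa_i:i<\operatorname{cf}\kappa\rangle$ and an injection $b$ of the bounded subsets of $\kappa$ into $\kappa$. Put
$$S_\xi=\{b(F(\xi)\cap\kappa_i):i<\operatorname{cf}\kappa\}.$$
As $S_\xi$ determines $F(\xi)$, the sequence $S$ is diffuse. Also $\mathfrak F(S)\subseteq\mathcal A$. Hence $A=B$. ∎

## 3. The ground model

**Definition 3.1.** An inaccessible cardinal $\kappa$ is *prepared* if there is a regular $\lambda=\lambda(\kappa)>\kappa^+$ such that:

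1. $2^\kappa=2^\lambda=\lambda^+$ and $2^{\lambda^+}=\lambda^{++}$;
2. $\lambda$ carries a normal $\kappa^+$-saturated ideal;
3. whenever $y_\xi\in{}^\kappa2$ $(\xi<\lambda)$ are distinct and $f_\xi:\kappa\to V_\kappa$, there are $T:{}^{<\kappa}2\to V_\kappa$ and clubs $C_\xi\subseteq\kappa$ such that $T(y_\xi{\restriction}\alpha)=f_\xi(\alpha)$ for all $\xi$ and all inaccessible $\alpha\in C_\xi$.

Clause 3 is forced in the manner of the generalized Martin's axioms (cf. [16]).

**Lemma 3.2.** *If $\kappa$ is supercompact and $\lambda>\kappa$ is measurable, then in some forcing extension $\kappa$ is supercompact and prepared.*

*Proof.* By the usual preliminary forcing and Laver's theorem [13], we may assume that GCH holds from $\kappa$ on and that the supercompactness of $\kappa$ survives every $\kappa$-directed closed forcing. First add $\lambda^+$ Cohen subsets of $\kappa$.

For an instance $\langle y_\xi,f_\xi\rangle$ of clause 3, let $Q$ consist of the triples $(\delta,t,c)$ such that:

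* $\delta<\kappa$ and $t:{}^{\le\delta}2\to V_\kappa$;
* $\operatorname{dom}c\in[\lambda]^{<\kappa}$, and each $c(\xi)$ is a closed subset of $\delta+1$;
* the sequences $y_\xi{\restriction}\delta$, $\xi\in\operatorname{dom}c$, are distinct;
* $t(y_\xi{\restriction}\alpha)=f_\xi(\alpha)$ for inaccessible $\alpha\in c(\xi)$.

A stronger condition $(\delta',t',c')$ has $\delta'\ge\delta$, $t'\supseteq t$, and $c'(\xi)\cap(\delta+1)=c(\xi)$ for $\xi\in\operatorname{dom}c$. By density, $Q$ adds the required function and clubs.

A directed set of fewer than $\kappa$ conditions has a lower bound. Take unions, and if the supremum $\delta$ of the heights is not attained, put $\delta$ into each $c(\xi)$ and define $t$ on level $\delta$ as required. This is possible because the relevant $y_\xi{\restriction}\delta$ are distinct. For a decreasing $\omega$-sequence we can make $t$ constant on the new level, so the bound does not depend on the $y_\xi$ and $f_\xi$.

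Two conditions with the same $\delta$ and $t$, whose third coordinates agree on their common domain, are compatible. To see this, take the union of the third coordinates and raise $\delta$ until the $y_\xi{\restriction}\delta$ are distinct.

Iterate these forcings $\lambda^+$ times with supports of size less than $\kappa$. The iteration is $\kappa$-directed closed. The conditions all of whose coordinates are canonical names are dense. Indeed, choose $p_{n+1}\le p_n$ deciding every coordinate of $p_n$, and at each coordinate take the bound just described. The $\Delta$-system lemma and the preceding paragraph now give the $\kappa^+$-cc.

There is a dense set of size $\lambda^+$, so bookkeeping handles every instance of clause 3, and counting names gives clause 1. Clause 2 follows from Prikry's theorem [11, §17]: after $\kappa^+$-cc forcing, the dual of a normal measure on $\lambda$ generates a normal $\kappa^+$-saturated ideal. ∎

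**Lemma 3.3.** *Let $\kappa$ be prepared, let $W$ be a $\kappa$-complete ultrafilter on $X\subseteq V_\kappa$, and let $j$ be the ultrapower embedding. Suppose that $\kappa$ is represented by a function $\pi:X\to\kappa$ whose fibres have size less than $\kappa$. Then every $\lambda(\kappa)$-sequence of elements of $j(V_\kappa)$ belongs to the ultrapower.*

*Proof.* Write $\lambda=\lambda(\kappa)$. The ultrapower contains ${}^\kappa2$, and so it contains a sequence $\langle y_\xi:\xi<\lambda\rangle$ of distinct members of ${}^\kappa2$. Given $\tau_\xi:X\to V_\kappa$, let $f_\xi(\alpha)=\tau_\xi{\restriction}\pi^{-1}\{\alpha\}$, and choose $T$ by clause 3.

Since $\kappa\in j(C_\xi)$, we have $j(T)(y_\xi)=j(f_\xi)(\kappa)$. Therefore $[\tau_\xi]=j(T)(y_\xi)([\mathrm{id}])$, and the right side defines the sequence inside the ultrapower. ∎

Let $\rho(0)=\omega_1$, and let $\rho(\alpha)=(2^{2^\alpha})^+$ for inaccessible $\alpha$. Write $L(\alpha,\beta)$ for the Lévy collapse $\operatorname{Col}(\rho(\alpha),{<}\beta)$.

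**Definition 3.4.** Let $U$ be a normal measure on $\kappa$ with embedding $j$. Fix a filter on the ultrapower's $L(\kappa,j(\kappa))$ that is generic over the ultrapower. The set of all $h$ that represent members of this filter, where $h(\alpha)\in L(\alpha,\kappa)$ for inaccessible $\alpha<\kappa$, is called a *guide* for $U$.

Every normal measure on a prepared cardinal has a guide. Indeed, the maximal antichains of the ultrapower lie in $j(V_\kappa)$, which has size $\lambda^+$. By Lemma 3.3, decreasing sequences of length at most $\lambda$ have lower bounds. So we can meet the antichains one at a time.

## 4. Radin forcing with collapses

**Definition 4.1.** By recursion on $\kappa_u$, a *point* is a tuple $u=(\kappa_u,U_u,K_u,\langle u(i):i<\ell(u)\rangle)$ with the following properties.

1. $\kappa_u$ is prepared, $U_u$ is a normal measure on $\kappa_u$, $K_u$ is a guide for $U_u$, and $\ell(u)\le\kappa_u^+$. The point is *short* if $\ell(u)<\kappa_u^+$.
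2. Each $u(i)$ is a $\kappa_u$-complete ultrafilter on the short points $w$ with $\kappa_w<\kappa_u$, and it projects to $U_u$ under $w\mapsto\kappa_w$.
3. In the ultrapower by $u(i)$ the identity represents $u{\restriction}i$, the tuple obtained by cutting the last entry to length $i$.

Points are compared by the size of $\kappa_w$. There are at most $2^{2^\alpha}$ points with $\kappa_w=\alpha$. By clause 3, $w\mapsto\kappa_w$ represents $\kappa_u$, so each $u(i)$ is normal and Lemma 3.3 applies to it. Let $\mathcal F_u=\bigcap_{i<\ell(u)}u(i)$.

**Lemma 4.2.** *If $\kappa$ is supercompact and prepared, there is a point $u$ with $\kappa_u=\kappa$ and $\ell(u)=\kappa^+$.*

*Proof.* Take $j:V\to N$ with critical point $\kappa$, where $j(\kappa)>|V_{\lambda(\kappa)+\omega}|$ and $N$ is closed under sequences of that length. Let $U_u$ be the derived normal measure and $K_u$ a guide for it.

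Suppose that $i<\kappa^+$ and $u{\restriction}i$ is a point. It is then a short point in $N$, and we put $u(i)=\{X:u{\restriction}i\in j(X)\}$. Clause 2 is clear. The factor map from the ultrapower into $N$ sends $[\mathrm{id}]$ to $u{\restriction}i$. It fixes all ordinals up to $\kappa$. Hence it fixes all subsets of $V_\kappa$, all ordinals below $\kappa^+$, and all subsets of $V_{\kappa+1}$ in its domain. So $[\mathrm{id}]=u{\restriction}i$. ∎

**Definition 4.3.** If $\ell(u)>0$, a *constraint* at $u$ is a function $H$ with domain in $\mathcal F_u$ such that $H(w)=h(\kappa_w)$ for some $h\in K_u$. If $\ell(u)=0$, the only constraint is $\emptyset$.

For constraints at possibly different points, $J\le H$ means that $\operatorname{dom}J\subseteq\operatorname{dom}H$ and $J(w)\supseteq H(w)$ for $w\in\operatorname{dom}J$. We call $H$ *reflecting* if at every $w\in\operatorname{dom}H$ there is a constraint $J\le H$.

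**Lemma 4.4.** *Let $\ell(u)>0$ and $\kappa=\kappa_u$, and consider constraints at $u$.*

(a) *Any family $\langle H_s:s\in V_\kappa\rangle$ has a* diagonal bound*: a constraint $H$ such that $w\in\operatorname{dom}H_s$ and $H(w)\supseteq H_s(w)$ whenever $w\in\operatorname{dom}H$ and $s\in V_{\kappa_w}$. In particular, fewer than $\kappa$ constraints have a common lower bound.*

(b) *If $D_w\subseteq L(\kappa_w,\kappa)$ is dense open for each $w$, there is $H$ with $H(w)\in D_w$ for all $w\in\operatorname{dom}H$.*

(c) *Below every constraint there is a reflecting one.*

*Proof.* (a) Let $h_s\in K_u$ underlie $H_s$. The sequence $\langle[h_s]:s\in V_\kappa\rangle$ lies in the ultrapower by $U_u$, so its union is in the generic filter. That union is represented by $\alpha\mapsto\bigcup_{s\in V_\alpha}h_s(\alpha)$. Use this function, and take the diagonal intersection of the domains.

(b) The set $\bigcap_{\kappa_w=\alpha}D_w$ is dense open, by the choice of $\rho(\alpha)$. Apply genericity.

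(c) For $i>0$, the restriction of $H$ to $\mathcal F_{u\restriction i}$-many points is all that is needed to see that $H$ is a constraint at $u{\restriction}i$. Hence the set of $w$ such that $\ell(w)=0$ or $H{\restriction}V_{\kappa_w}$ is a constraint at $w$ belongs to $\mathcal F_u$. Restrict $H$ to this set, repeat $\omega$ times, and intersect the domains. ∎

**Definition 4.5.** Let $\alpha<\kappa_u$ be $0$ or inaccessible. A condition in $P_u^\alpha$ is a sequence
$$p=\langle d_0,(w_1,H_1,d_1),\dots,(w_n,H_n,d_n),(u,H)\rangle,\qquad n\ge0.$$
Here the $w_k$ are short points with $\alpha<\kappa_{w_1}<\dots<\kappa_{w_n}<\kappa_u$, and $H_k$ and $H$ are constraints at $w_k$ and $u$. With $w_{n+1}=u$, we require $d_0\in L(\alpha,\kappa_{w_1})$ and $d_k\in L(\kappa_{w_k},\kappa_{w_{k+1}})$.

We let $q\le p$ if the following hold.

1. Every point of $p$ occurs in $q$, and all constraints and collapse conditions of $p$, including $d_0$, are strengthened in $q$.
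2. If $(w,J,d)$ is a triple of $q$ whose point is not in $p$, and $H'$ is the constraint at the first point of $p$ above $w$, then $w\in\operatorname{dom}H'$, $J\le H'$ and $d\supseteq H'(w)$.

The extension is *direct* if it has no new points. We write $p=s^\frown(u,H)$ and call $s$ the *stem*. Finally, $P_u=P^0_u$.

We record four immediate facts.

**(4.6)**

(i) Stems lie in $V_{\kappa_u}$, and conditions with the same stem are compatible. So $P_u^\alpha$ is $\kappa_u^+$-cc. Its size is at most $2^{\kappa_u}$.

(ii) The conditions whose stems contain $w$ form a copy of $P_w^\alpha\times P_u^{\kappa_w}$. The direct order of $P^\alpha_u$ is closed under decreasing sequences of length less than $\rho(\alpha)$.

(iii) If $x$ is a point of $p$ and $X\in x(i)$, we can extend $p$ by inserting a point of $X$ immediately below $x$, as high as we wish. This uses Lemma 4.4(c).

(iv) If $H$ is a diagonal bound of constraints $H_s$ indexed by stems, then $s^\frown(u,H)$ forces whatever $s^\frown(u,H_s)$ forces. Indeed, given an extension of the former, delete from its constraints above $s$ all $w$ with $s\notin V_{\kappa_w}$. The result extends the latter.

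A stem $s'$ *refines* $s$ if they have the same last point (or both have none) and $s'^\frown(u,H)\le s^\frown(u,H)$. A set $D$ of stems is *open* if it is closed under refinement.

For open $D$, let $D'$ be the set of stems $s$ for which there are $i<\ell(u)$ and a constraint $H$ with
$$\{w\in\operatorname{dom}H:\ s^\frown(w,J,H(w))\in D\text{ for some }J\}\in u(i).$$
This set is again open. Put $D^0=D$ and $D^{n+1}=(D^n)'$.

**Lemma 4.7.** *Let $\ell(u)>0$. If $D$ is open and the conditions with stem in $D$ are dense, then every stem has a refinement in some $D^n$.*

*Proof.* Let $E$ be any open set of stems, and fix $w$. Consider those $d\in L(\kappa_w,\kappa_u)$ such that, for every $s^\frown(w,J)\in P_w^\alpha$, either $s^\frown(w,J,d)\in E$ or no $d'\supseteq d$ has $s^\frown(w,J,d')\in E$. They form a dense open set, as there are at most $2^{\kappa_w}$ requirements. Choose $H$ meeting these sets, by Lemma 4.4(b).

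For $s\notin E'$, the set of $w$ with $s^\frown(w,J,H(w))\in E$ for some $J$ is null for every $u(i)$. Removing these sets diagonally from $\operatorname{dom}H$, we get a constraint $H_E$ such that
$$w\in\operatorname{dom}H_E,\quad d\supseteq H_E(w),\quad s^\frown(w,J,d)\in E\quad\Longrightarrow\quad s\in E'.$$

Now take $H$ below all the $H_{D^n}$. Given $s$, extend $s^\frown(u,H)$ to a condition with stem in $D$. That stem is a refinement $s'$ of $s$ followed by $n$ further triples. Removing them one at a time from the top gives $s'\in D^n$. ∎

**Lemma 4.8.** (a) *For every statement $\sigma$, every condition in $P_u^\alpha$ has a direct extension deciding $\sigma$.*

(b) *Let $\dot X$ be a $P_w^\alpha\times P_u^{\kappa_w}$-name for a subset of some $\nu<\rho(\kappa_w)$. Every $q\in P_u^{\kappa_w}$ has a direct extension that forces $\dot X$ to be equal to a fixed $P_w^\alpha$-name.*

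*Proof.* We first prove (a) for conditions whose stems have no points. If $\ell(u)=0$, all their extensions are direct. So assume $\ell(u)>0$.

Let $D_\sigma$ be the open set of stems $s$ such that some $s^\frown(u,H)$ forces $\sigma$. We show that $D_\sigma'\subseteq D_\sigma$. This suffices: the set $D=D_\sigma\cup D_{\neg\sigma}$ then satisfies $D'\subseteq D$, and Lemma 4.7 applies.

Let $s\in D'_\sigma$, so that $s_w=s^\frown(w,J_w,H(w))\in D_\sigma$ for all $w$ in some $X\in u(i)$. By (4.6)(iv), we may strengthen $H$ and shrink $X$ so that each $s_w{}^\frown(u,H)$ forces $\sigma$. The function $w\mapsto J_w$ represents a constraint $J$ at $u{\restriction}i$. Strengthening $J$ and shrinking $X$, we may assume that $J$ is reflecting and that $J_w=J{\restriction}V_{\kappa_w}$ for $w\in X$. Put
$$X^+=\{x:\ X\cap V_{\kappa_x}\in x(i')\text{ for some }i'<\ell(x)\}.$$
The set $\operatorname{dom}J\cup X\cup X^+$ is in $\mathcal F_u$, since its three parts take care of the indices below $i$, equal to $i$, and above $i$. Choose $H^*\le H$ with domain inside this set, such that $H^*(y)\supseteq J(y)$ wherever both are defined.

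Let $q\le s^\frown(u,H^*)$. Let $x$ be the first point of $q$ that is above the points of $s$ and not in $\operatorname{dom}J$; possibly $x=u$. If $x\in X$, put $w=x$. Otherwise insert some $w\in X$ immediately below $x$, by (4.6)(iii).

The points between $s$ and $w$ lie in $\operatorname{dom}J$, and their collapse conditions contain the values of $J$. As $J$ is reflecting, we can strengthen their constraints, and the one at $w$, to lie below $J_w$. The resulting condition extends $s_w{}^\frown(u,H)$. Thus $s^\frown(u,H^*)\Vdash\sigma$, as required.

Next, (b) holds for $q$ whenever (a) holds for $q$ and its direct extensions. By closure, some direct extension of $q$ decides, for every $\gamma<\nu$ and $r\in P_w^\alpha$, whether $r$ forces $\gamma\in\dot X$ over the extension by $P_u^{\kappa_w}$. The pairs $(\gamma,r)$ with a positive answer form the name.

Finally, (a) follows in general by induction on $\kappa_u$. Factor the condition at the last point $w$ of its stem. Use the case of (b) already proved to reduce $\sigma$ to a statement about $P^\alpha_w$, and apply the induction hypothesis. ∎

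Let $G$ be generic for $P_u$. The points in the stems of members of $G$ are the *generic points*. Let $C=\{\kappa_w:w\text{ is generic}\}$. For generic $w$, let $w^+$ be the next generic point and $G{\restriction}w$ the induced generic filter on $P_w$. The functions $\rho$ and $\lambda$, and the ordinals $2^{\kappa_w}$, are always computed in $V$.

**Theorem 4.9.** *Let $\ell(u)>0$. The following hold in $V[G]$.*

(a) *$C$ is closed unbounded in $\kappa_u$, and $\kappa_w$ is a limit point of $C$ if and only if $\ell(w)>0$.*

(b) *For generic $w$, every subset of an ordinal below $\rho(\kappa_w)$ lies in $V[G{\restriction}w]$, and $\kappa_{w^+}$ is regular.*

(c) *$\kappa_u$ and the limit points of $C$ are strong limit cardinals. For every other singular cardinal $\mu<\kappa_u$ there is $\nu<\mu$ with $2^\nu=2^\mu$.*

(d) *If $\ell(u)=\kappa_u^+$, then $\kappa_u$ is inaccessible.*

*Proof.* (a) Use (4.6)(iii), together with the facts that a constraint at $x$ can be made to omit any bounded set and that nothing can be inserted immediately below a point of length $0$.

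(b) The first assertion is Lemma 4.8(b). The filter $G{\restriction}w^+$ is generic for $P_w\times L(\kappa_w,\kappa_{w^+})$, which is $\kappa_{w^+}$-cc. Now apply the first assertion to $w^+$.

(c) Let $w$ be generic and $\lambda=\lambda(\kappa_w)$. There are only $\lambda^+$ nice $P_w$-names for subsets of $\lambda$. So in $V[G]$ both $\mathcal P(\kappa_w)$ and $\mathcal P(\lambda)$ have size $|(\lambda^+)^V|<\kappa_{w^+}$. This gives the first assertion.

There are no singular cardinals up to $\min C$. So any other singular $\mu$ lies in an interval $(\kappa_w,\kappa_{w^+})$. Because of the collapse, $\mu\le\rho(\kappa_w)=(\lambda^{+3})^V$. As $\mu$ is a limit cardinal, $\mu\le\lambda$. Take $\nu=|\kappa_w|$.

(d) Write $\kappa=\kappa_u$, and let $\dot f$ name a function from $\delta<\kappa$ into $\kappa$. Let $D_\gamma$ be the set of stems $s$ such that some $s^\frown(u,H)$ decides $\dot f(\gamma)$. The value depends only on $s$; call it $f(s,\gamma)$. For every $\gamma$, $n$ and $s\in D_\gamma^{n+1}$, choose an index witnessing that $s\in(D^n_\gamma)'$. Let $0<i<\kappa^+$ be above all these indices.

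We claim that the conditions with stem in $D_\gamma$ are dense in $P_{u\restriction i}$. Given $s^\frown(u{\restriction}i,J)$, we may assume that $J$ is reflecting and, by Lemma 4.7, that $s\in D^n_\gamma$. If $n>0$, the witnessing measure has index below $i$. So there is $w\in\operatorname{dom}J$ in the witnessing set at which the witnessing constraint is compatible with $J$. Adding $w$, with its constraint and collapse condition strengthened to agree with $J$, gives an extension with stem in $D_\gamma^{n-1}$. After $n$ steps we reach $D_\gamma$.

The claim holds in the ultrapower by $u(i)$, which contains $V_{\kappa+1}$ and $u{\restriction}i$. Hence the following holds for $u(i)$-most $w$ and all $\gamma<\delta$: the conditions with stem in $D_\gamma$ are dense in $P_w$, and $f(s,\gamma)<\kappa_w$ for $s\in D_\gamma\cap V_{\kappa_w}$.

Given any condition, strengthen its top constraint $H$, by (4.6)(iv), so that $s^\frown(u,H)$ decides $\dot f(\gamma)$ whenever $s\in D_\gamma$. Then insert such a $w$ immediately below $u$. For each $\gamma$, every further extension can be strengthened below $w$ so as to extend some $s^\frown(u,H)$ with $s\in D_\gamma\cap V_{\kappa_w}$. So $\dot f$ is forced to be bounded by $\kappa_w$. ∎

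## 5. The ideal for which $\mathcal P(\lambda)/I$ is simple

Fix a short point $v$ with $\ell(v)>0$. Let $\kappa=\kappa_v$ and $\lambda=\lambda(\kappa)$, and let $I$ be a normal $\kappa^+$-saturated ideal on $\lambda$. Let $G$ be generic for $P_v$, and let $\bar I$ be the ideal generated by $I$ in $V[G]$. We shall verify the hypotheses of Theorem 2.3 for $\bar I$.

**Lemma 5.1.** *$\bar I$ is $\lambda$-complete and $\kappa^+$-saturated.*

*Proof.* Completeness follows from the $\kappa^+$-cc. Suppose that $p$ forces $\dot Z_\alpha$ $(\alpha<\kappa^+)$ to be disjoint and non-null. There are only $\kappa$ stems. So for each $\alpha$ there is a stem $s_\alpha$ such that
$$Z'_\alpha=\{\xi:\text{some }q\le p\text{ with stem }s_\alpha\text{ forces }\xi\in\dot Z_\alpha\}\notin I.$$
For $\kappa^+$ many $\alpha$ the stem is the same. By (4.6)(i) the corresponding $Z'_\alpha$ are disjoint, contradicting the saturation of $I$. ∎

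The measures $v(i)$ are distinct and normal, and there are at most $\kappa$ of them. We may therefore fix pairwise disjoint sets $X_i\in v(i)$. With their help, functions chosen separately for each $v(i)$ can be glued into one. In particular, for $\xi<\lambda$ fix a function $g_\xi$, with $g_\xi(w)<2^{\kappa_w}$, that represents $\xi$ in each of the ultrapowers.

Suppose that a statement $\varphi(w)$ of the forcing language is given for each short $w\in V_\kappa$. We say that $\varphi(w)$ holds *almost everywhere* (a.e.) if there is a constraint $H$ at $v$ such that every $s^\frown(v,H)$ forces $\varphi(w)$ for all generic $w$ above the points of $s$. This notion is defined in $V$, and it has the following properties.

* If $X\in\mathcal F_v$, then $w\in X$ a.e.
* If $\varphi(w)$ holds a.e., so does $\varphi(w^+)$.
* If $\langle\varphi_k:k<\omega\rangle\in V$ and each $\varphi_k(w)$ holds a.e., so does their conjunction.
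* If $\varphi(w)$ holds a.e., then in $V[G]$ it is true of all sufficiently large generic $w$.

**Lemma 5.2.** *In $V[G]$ there is a regressive injection $\pi$ from a final segment of $C$ into $\kappa$. Consequently $\kappa$ is singular.*

*Proof.* Fix an injection $e:\ell(v)\to\kappa$. For $v(i)$-most $w\in X_i$, we have $e(i)<\kappa_w$ and $X_i\cap V_{\kappa_w}$ belongs to none of the measures of $w$. So every sufficiently large generic $w$ has these properties for a unique $i$.

By density, the generic points of $X_i$ below such a $w$ are bounded below $\kappa_w$. Thus there is $\beta<\kappa_w$ such that $w$ is the first generic point of $X_i$ above $\beta$. Let $\pi(\kappa_w)$ be the Gödel code of the pair $(e(i),\beta)$, for the least such $\beta$. The last assertion follows from Fodor's theorem. ∎

**Lemma 5.3.** (a) *If each $\dot X_w$ names a subset of $2^{\kappa_w}$, there are $P_w$-names $\tau_w$ such that $X_w=\tau_w[G{\restriction}w]$ a.e.*

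(b) *If each $\dot X_w$ names a bounded subset of $\kappa_{w^+}$, there is a function $f\in V$ with values in $V_\kappa$ such that, a.e., $f(w)$ is a $P_w\times L(\kappa_w,\kappa_{w^+})$-name whose value is $X_w$.*

*Proof.* (a) By Lemma 4.8(b), the set of $d\in L(\kappa_w,\kappa)$ such that some $\langle d,(v,H)\rangle\in P_v^{\kappa_w}$ reduces $\dot X_w$ to a $P_w$-name is dense open. Choose $H^0$ meeting these sets. Let $H_w$ and $\tau_w$ be witnesses for $H^0(w)$.

For a stem $t$ with last point $w\in\operatorname{dom}H^0$, put $H_t=H_w$. Let $H\le H^0$ be a diagonal bound of the $H_t$. Suppose that $q\le s^\frown(v,H)$ contains $w$ above the points of $s$, and let $t$ be the part of $q$ ending with the triple of $w$. Then $q\le t^\frown(v,H)$, and the last collapse condition of $t$ contains $H^0(w)$. By (4.6)(iv), $q$ forces $\dot X_w=\tau_w$.

(b) Let $\dot Y_x$ name $X_w$ if $x=w^+$, and $\emptyset$ if $x$ has no immediate predecessor. Apply (a) to get names $\tau_x$.

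Let $\ell(x)=0$ and $w\in V_{\kappa_x}$. The conditions in $P_x$ whose stems end with $w$ form a copy of $P_w\times L(\kappa_w,\kappa_x)$. This forcing is $\kappa_x$-cc and is contained in $V_{\kappa_x}$. So there is a name $\sigma(w,x)\in V_{\kappa_x}$ for it that agrees with $\tau_x$ whenever the latter is a bounded subset of $\kappa_x$.

By normality, $\sigma(w,x)$ has a constant value $f(w)$ for $v(0)$-most $x$. Taking a diagonal intersection,
$$\{x:\ \ell(x)>0,\text{ or }\sigma(w,x)=f(w)\text{ for all }w\in V_{\kappa_x}\}\in\mathcal F_v.$$
As $\ell(w^+)=0$, we have $\sigma(w,w^+)=f(w)$ a.e. ∎

The next lemma says that the part of a set lying below $\kappa_{w^+}$ either comes from a short list or reveals $g_\xi(w)$.

**Lemma 5.4.** *For $\xi<\lambda$, let $\dot S_\xi(w)$ name bounded subsets of $\kappa_{w^+}$. There are names for functions $\Psi_w$ on $2^{\kappa_w}$, names for sets $Z_w$ of size at most $|\kappa_w|$, and a set $E\subseteq\lambda$ with $\lambda\setminus E\in I$, such that for each $\xi\in E$ the following hold a.e.:*

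(i) *$S_\xi(w)=\Psi_w(g_\xi(w))$;*

(ii) *if $S_\xi(w)\notin Z_w$, then $g_\xi(w)$ is the least $\zeta$ with $\Psi_w(\zeta)=S_\xi(w)$.*

*Proof.* For each $\xi$ choose $f_\xi$ by Lemma 5.3(b). By Lemma 3.3, the sequence $\langle[f_\xi]:\xi<\lambda\rangle$ belongs to the ultrapower by each $v(i)$. Gluing functions that represent these sequences, we get $\Phi$ such that, for every $\xi$,
$$\{w:\Phi(w)(g_\xi(w))=f_\xi(w)\}\in\mathcal F_v.$$
Let $\Psi_w(\zeta)$ be the value of $\Phi(w)(\zeta)$ if that is a $P_w\times L(\kappa_w,\kappa_{w^+})$-name, and $\emptyset$ otherwise. This gives (i).

Let $m_w(\zeta)$ be the least $\zeta'$ with $\Psi_w(\zeta')=\Psi_w(\zeta)$. Coding $m_w$ by a subset of $2^{\kappa_w}$ and using Lemma 5.3(a), we find $P_w$-names that equal $m_w$ a.e. Since $P_w$ is $\kappa_w^+$-cc, there are in $V$ sets $O(w,\zeta)\subseteq\zeta$ of size at most $\kappa_w$ such that, a.e.,
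$$m_w(\zeta)\in O(w,\zeta)\cup\{\zeta\}\quad\text{for all }\zeta.$$

In each ultrapower, $w\mapsto O(w,g_\xi(w))$ represents a subset of $\xi$ of size at most $\kappa$. Let $O_\xi\subseteq\xi$ be the union of these subsets over $i<\ell(v)$. Then $|O_\xi|\le\kappa$, so the sets $O_\xi$ can be enumerated by $\kappa$ partial regressive functions of $\xi$.

A regressive function has at most $\kappa$ non-null fibres, by saturation. The union of its null fibres is null, by normality. Hence there are a set $E$ with null complement and a set $R=\{\eta_\delta:\delta<\kappa\}\subseteq\lambda$ such that $O_\xi\subseteq R$ for $\xi\in E$.

In each ultrapower $R$ is represented by $R(w)=\{g_{\eta_\delta}(w):\delta<\kappa_w\}$. So for $\xi\in E$ we have $O(w,g_\xi(w))\subseteq R(w)$ a.e. Put $Z_w=\Psi_w[R(w)]$. Then, a.e., $m_w(g_\xi(w))<g_\xi(w)$ implies $S_\xi(w)\in Z_w$. This is (ii). ∎

When a set comes from the short lists, its elements can be coded by smaller ordinals. We repeat this coding $\omega$ times. For almost every $\xi$, the process must reveal $g_\xi(w)$ for unboundedly many $w$.

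**Theorem 5.5.** *In $V[G]$, $\kappa$ is a singular strong limit cardinal, and $\mathcal P(\lambda)/\bar I$ is $\kappa$-simple and $\kappa^+$-cc.*

*Proof.* By Theorem 4.9(c) and Lemmas 5.1 and 5.2, only the last hypothesis of Theorem 2.3 remains to be checked. Let $\theta=\operatorname{cf}\kappa$. Let $S=\langle S_\xi:\xi<\lambda\rangle$ be a diffuse sequence of subsets of $\kappa$ of size at most $\theta$, and let $Y\subseteq\lambda$.

Let $\beta_0\in C$ be least such that $\beta_0>\theta$ and $\pi$ is defined on $C\setminus\beta_0$. We consider only generic $w$ with $\kappa_w\ge\beta_0$; the sets attached to other points are taken to be empty. Write $\Delta_w=[\kappa_w,\kappa_{w^+})$. These intervals partition $\kappa\setminus\beta_0$.

*The coding.* We define sequences $S^k$ $(k<\omega)$ of subsets of $\kappa$ of size at most $\theta$, starting from $S^0=S$. The recursion is carried out in $V$, on names, so that the whole sequence of names belongs to $V$.

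Given $S^k$, put $S^k_\xi(w)=S^k_\xi\cap\Delta_w$. This set is bounded in the regular cardinal $\kappa_{w^+}$. Lemma 5.4 gives $\Psi^k_w$, $Z^k_w$ and $E_k$.

Let $N^k$ be the union, over all $w$, of those members of $Z^k_w$ that are subsets of $\Delta_w$ of size at most $\theta$. There are injections $e_w:N^k\cap\Delta_w\to\kappa_w$. For $\gamma\in N^k\cap\Delta_w$, let $\pi^k(\gamma)$ be the Gödel code of $(\pi(\kappa_w),e_w(\gamma))$. Then $\pi^k$ is a regressive injection on $N^k$. Put
$$S_\xi^{k+1}=\pi^k[S^k_\xi\cap N^k].$$

Since $\pi^k$ is injective and does not depend on $\xi$, every set $\{\xi:\gamma\in S^k_\xi\}$ is in $\mathfrak F(S)$. Therefore so is every set $\{\xi:S^k_\xi(w)=s\}$.

*The exceptional indices.* Call $\xi$ *exceptional* if there is $\beta\in C\setminus\beta_0$ such that $S^k_\xi(w)\in Z^k_w$ for all $k$ and all $w$ with $\kappa_w\ge\beta$. In that case $S^k_\xi\setminus\beta\subseteq N^k$ for every $k$.

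For such $\xi$ and $\gamma_0\in S_\xi$, define $\gamma_{k+1}=\pi^k(\gamma_k)$ as long as $\gamma_k\ge\beta$. The sequence decreases, so it stops at some $\gamma_k<\beta$. The pair $(k,\gamma_k)$ determines $\gamma_0$, independently of $\xi$. Thus $S_\xi$ is determined by a subset of $\omega\times\beta$.

As $\kappa$ is a strong limit cardinal, the exceptional $\xi$ yield at most $\kappa$ different sets $S_\xi$. Since $S$ is diffuse, the exceptional $\xi$ form a null set.

*The decoding.* Apply Lemma 5.4(i) once more, to the sets that equal $\{0\}$ if $\xi\in Y$ and $\emptyset$ otherwise. We obtain sets $Y_w\subseteq2^{\kappa_w}$ and a set $E^*$ with null complement such that, for $\xi\in E^*$, a.e.
$$\xi\in Y\iff g_\xi(w)\in Y_w.\tag{5.6}$$
Let $\mathcal Y^k_w$ consist of those $s\in\operatorname{ran}\Psi^k_w\setminus Z^k_w$ whose least $\Psi_w^k$-preimage is in $Y_w$. Put
$$Y^*=\{\xi:\text{ for unboundedly many }w\text{ there is }k\text{ with }S^k_\xi(w)\in\mathcal Y^k_w\}.$$
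Each $\mathcal Y^k_w$ has size less than $\kappa$, so $Y^*\in\mathfrak F(S)$.

Let $\xi\in E^*\cap\bigcap_kE_k$ be non-exceptional. Because the sequence of names is in $V$, there is a single bound above which (5.6) holds and the conclusions of Lemma 5.4 hold for all $k$ simultaneously. Above that bound, whenever $S^k_\xi(w)\notin Z^k_w$,
$$S^k_\xi(w)\in\mathcal Y^k_w\iff g_\xi(w)\in Y_w\iff\xi\in Y.$$
As $\xi$ is not exceptional, there are such pairs $(k,w)$ with $w$ arbitrarily large. On the other hand, if $S^k_\xi(w)\in Z^k_w$, then $S^k_\xi(w)\notin\mathcal Y^k_w$. Hence $\xi\in Y^*$ if and only if $\xi\in Y$. So $Y=Y^*$ modulo $\bar I$. ∎

**Proof of the Main Theorem.** By Lemmas 3.2 and 4.2, we may assume that there is a point $u$ with $\ell(u)=\kappa_u^+$. Let $G$ be generic for $P_u$, and let $M$ be the $V_{\kappa_u}$ of $V[G]$. By Theorem 4.9(d), $M$ is a model of ZFC.

Let $\kappa$ be a singular strong limit cardinal of $M$. By Theorem 4.9, $\kappa=\kappa_v$ for a generic point $v$, which is short and has $\ell(v)>0$. Theorem 5.5 gives a $\kappa$-simple, $\kappa^+$-cc algebra $B$ in $V[G{\restriction}v]$. Counting names, its size there is at most $\lambda(\kappa)^+<\rho(\kappa)$. So $B\times\kappa$ acquires no new subsets in $V[G]$, and $B$ has the same properties in $M$. This proves (I).

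In (II), (a) implies (b) by definition. Next, (c) implies (a): by (I) if $\kappa$ is singular, and by the theorems of Jech and Shelah [9, 10] if $\kappa$ is regular. Finally, let $\kappa$ be singular and not strong limit in $M$. By Theorem 4.9(c), $2^\nu=2^\kappa$ for some $\nu<\kappa$. So (b) fails, by Proposition 2.1(a). ∎

## References

1. B. Cody and M. Eskew, *Rigid ideals*, arXiv:1606.00040.
2. J. Cummings, *A model in which GCH holds at successors but fails at limits*, Trans. Amer. Math. Soc. 329 (1992).
3. A. Dodd and R. Jensen, *The covering lemma for K*, Ann. Math. Logic 22 (1982).
4. M. Eskew, *More rigid ideals*, arXiv:1901.02075.
5. M. Foreman, M. Magidor and S. Shelah, *Martin's Maximum, saturated ideals, and non-regular ultrafilters. I*, Ann. of Math. 127 (1988).
6. M. Foreman and W. H. Woodin, *The generalized continuum hypothesis can fail everywhere*, Ann. of Math. 133 (1991).
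7. M. Gitik, *Prikry-type forcings*, in Handbook of Set Theory, Springer, 2010.
8. M. Gitik and M. Golshani, *Adding minimal fresh subsets to $\aleph_\omega$*, arXiv:2611.12039.
9. T. Jech and S. Shelah, *A complete Boolean algebra that has no proper atomless complete subalgebra*, J. Algebra 182 (1996).
10. T. Jech and S. Shelah, *Simple complete Boolean algebras*, Proc. Amer. Math. Soc. 129 (2001); arXiv:math/0406438.
11. A. Kanamori, *The Higher Infinite*, 2nd ed., Springer, 2003.
12. P. Koepke, K. Räsch and P. Schlicht, *A minimal Prikry-type forcing for singularizing a measurable cardinal*, J. Symbolic Logic 78 (2013).
13. R. Laver, *Making the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing*, Israel J. Math. 29 (1978).
14. K. McAloon, *Les algèbres de Boole rigides et minimales*, C. R. Acad. Sci. Paris 272 (1971).
15. L. Radin, *Adding closed cofinal sequences to large cardinals*, Ann. Math. Logic 22 (1982).
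16. S. Shelah, *A weak generalization of MA to higher cardinals*, Israel J. Math. 30 (1978).
17. S. Yang, *Prikry-type forcing and minimal $\alpha$-degree*, arXiv:1310.0891.
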